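\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Tip Splitting without Noise: The Asymptotic Geometry of Expanding Flame Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
New cusps on an expanding flame are commonly attributed to external noise, since the equation of motion conserves the number of poles. We prove that the noiseless equation splits its tips forever for almost every initial front in a Gaussian ensemble of arbitrarily small amplitude and arbitrarily high finite smoothness. The front carries infinitely many poles, whose arrival times and angles are asymptotically the zeros of a Gaussian analytic function. This gives the number of cusps, their shape and angular density, the mean radius and the limit shape of the front, each with its exact coefficient. The number of cusps and the width both grow as the logarithm of time.
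\end{abstract}
\maketitle

Unstable fronts often select a simple shape in a channel and an ever more intricate one when they grow outward \cite{Pel}. Laplacian patterns and premixed flames are two familiar instances. In outward growth new length scales keep becoming unstable, so it is hard to tell which features need sustained noise and which were already hidden in the initial condition. In this Letter we settle, for the standard model of an expanding flame, what the initial condition alone produces.

A premixed flame is hydrodynamically unstable \cite{Lan} and develops sharp cusps separated by rounded tips. The model of Filyand, Sivashinsky and Frankel \cite{FSF}, see also \cite{Jou}, reads in dimensionless form
\begin{equation}
\frac{\partial r}{\partial\tau}=\frac{r_\theta^2}{2r_0^2}+\frac{r_{\theta\theta}}{r_0^2}+\frac{\gamma}{2r_0}Ir+1 .
\label{eom}
\end{equation}
Here $r(\theta,\tau)=\sum_kr_k(\tau)e^{ik\theta}$ is the radius of the front, $r_0$ is its mean, $\gamma>0$ measures thermal expansion, and $I$ multiplies $r_k$ by $|k|$. We write $\|\cdot\|$ for the root mean square over $\theta$ and define the width as $W=\|r-r_0\|$. Simulations are usually described by the laws $r_0\sim\tau^\beta$ and $W\sim r_0^\chi$.

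Equation (\ref{eom}) has exact pole solutions \cite{LC,TFH,Jou},
\begin{equation}
r-r_0=4\sum_j\ln\big|1-e^{i(z_j-\theta)}\big| ,
\label{poles}
\end{equation}
where $z_j=x_j+iy_j$ and $y_j>0$. A pole at small height $y_j$ is a cusp at the angle $x_j$. Kupervasser, Olami and Procaccia \cite{KOP} used finite sums of this kind to argue as follows. (a) The number of poles is conserved, so new poles, and with them continued tip splitting and acceleration, come from noise. (b) A cusp of $N_c$ poles captures the poles within a distance ${\cal L}\sim\sqrt{N_c}\,r_0^{1/2\beta}$. (c) If $N_c\sim W\sim{\cal L}$, then $\chi=1/\beta$.

Later work estimated the exponents from noisy channel growth \cite{Ola,Gal}, examined numerically the role of round-off and forcing \cite{Rah,Fur}, and found that the acceleration slows at long times \cite{KS}. The difficulty of separating external noise from noisy initial data was pointed out in \cite{Gal}. These studies rest on simulations, scaling arguments or finitely many poles. To our knowledge the long-time geometry of a typical solution of (\ref{eom}) has not been determined.

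To state the results we introduce
\begin{equation}
\sigma(\tau)=\int_0^\tau\frac{d\tau'}{r_0^2},\quad
s(\tau)=\frac\gamma2\int_0^\tau\frac{d\tau'}{r_0},\quad S=\sigma(\infty).
\end{equation}
Since $\dot r_0=1+\|r_\theta\|^2/2r_0^2\ge1$, we have $S\le1/r_0(0)$. Fix $r_0(0)>0$ and $q>2$, and let ${\cal C}_A$ be the class of initial fronts with $|r_k|\le A|k|^{-q}$ for $k\ne0$. The following two statements hold for \emph{every} such front.

(i) One has $s=\frac\gamma2\ln\tau+O(1)$. For $\tau\ge2$ the solution is a finite or infinite sum (\ref{poles}). If $\tau$ is large and $y_j(\tau)\le\tau^{1/10}$, then for all $\tau'\ge\tau$
\begin{multline}
|x_j(\tau')-x_j(\tau)|+\big|y_j(\tau')-[y_j(\tau)+s(\tau)-s(\tau')]_+\big|\\
\le C\,[y_j(\tau)+\ln\tau]^2\,\tau^{-1/2},
\label{fall}
\end{multline}
where $a_+=\max(a,0)$. Thus these poles fall to the real axis and freeze at limiting angles.

(ii) The number $N(\tau)$ of poles with $y_j\le1$ tends to infinity, unless the initial front is itself a finite sum (\ref{poles}).

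Infinitely many poles might still pile up in a few cusps. We therefore let $M(\tau)$ be the number of \emph{distinct} limiting angles of these $N(\tau)$ poles, which counts the cusps that never merge. Our main result concerns the fronts
\begin{equation}
r(\theta,0)=\bar r(\theta)+\epsilon\sum_{k\ge1}k^{-p}\big(\xi_ke^{ik\theta}+{\rm c.c.}\big).
\label{data}
\end{equation}
Here $\bar r$ is any smooth front of positive mean, $\epsilon>0$ and $p>2$ are arbitrary, and the $\xi_k$ are independent standard complex Gaussians. With $\zeta=Y+iX$ and $\Theta(\zeta)=\sum_{l\in\mathbb Z}e^{-Sl^2+l\zeta}$, put
\begin{align}
K(\zeta)&=\frac1{2\pi}\int_0^{2\pi}|\Theta(\zeta-i\theta)|^2e^{r(\theta,0)}d\theta ,\label{K}\\
\kappa(X)&=\frac1{2S}\int_0^{2S}\ln K(Y+iX)\,dY .
\end{align}
The function $\kappa$ is a nonlinear smoothing of the initial front. With probability one the following statements hold as $\tau\to\infty$.

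(iii) Both $N$ and $M$ equal $s/2S+O(\ln^3s)$, so that
\begin{equation}
M(\tau)/\ln\tau\to\gamma/4S .
\label{count}
\end{equation}
All but $O(\ln^3s)$ of the $N$ poles form single-pole cusps, with the universal shape
\begin{equation}
r(x_j+w/r_0,\tau)-r(x_j,\tau)\to2\ln(1+\gamma^2w^2/4),
\label{profile}
\end{equation}
uniformly over these poles and for bounded $w$.

(iv) The empirical distribution of the $N$ angles $x_j$ converges weakly to the density
\begin{equation}
\rho(X)=\frac{1+S\kappa''(X)}{2\pi}>0 .
\label{rho}
\end{equation}
In particular, every angular sector receives infinitely many distinct cusps.

(v) The mean radius and the shape obey
\begin{equation}
r_0=\tau+\frac{s^2}{2S}+O(\ln s),\qquad
\Big\|\frac{r-r_0}{s}-I\kappa\Big\|\to0 ,
\label{shape}
\end{equation}
and $I\kappa\not\equiv0$. Hence $(r_0-\tau)/\ln^2\tau\to\gamma^2/8S$ and $W/\ln\tau\to\frac\gamma2\|I\kappa\|>0$.

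The proofs begin with estimates in Fourier space. Below, $C$ and $c$ are positive constants, uniform on ${\cal C}_A$ unless stated otherwise. The energy inequality $\frac{d}{d\tau}\|r_\theta\|^2\le\frac{\gamma^2}8\|r_\theta\|^2$ and standard parabolic theory \cite{Hen} give a unique global solution, smooth for $\tau>0$. Because $r_\theta(\cdot,0)$ is bounded in a Sobolev space of order above $1/2$, we also have $r_0+\sum|kr_k|\le C$ for $\tau\le2$.

Put $h=(r-\tau)/2$ and make the Hopf--Cole substitution $\phi=e^h$. Then $\phi_\tau=\dot\sigma\phi_{\theta\theta}+\dot s\,\phi Ih$. Since $m\phi_m=\sum_kkh_k\phi_{m-k}$, this becomes a triangular system,
\begin{equation}
\dot\phi_m=(m\dot s-m^2\dot\sigma)\phi_m+2\dot s\sum_{k\ge1}kh_{-k}\phi_{m+k}.
\label{tri}
\end{equation}
In terms of $c_m=\phi_me^{m^2\sigma-ms}$ and $d_m=2m\sigma-s$ it reads
\begin{equation}
\dot c_m=\sum_{k\ge1}T_{mk}c_{m+k},\quad
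T_{mk}=2\dot s\,kh_{-k}e^{-kd_m-k^2\sigma}.
\label{cdot}
\end{equation}
Let $b_n=2\dot s\sum_{k\ge1}k|h_k|e^{-kd_n}$. We claim that if $d_n\ge0$ on $[0,\tau]$, then
\begin{equation}
\sum_{m\in\mathbb Z}|c_m(\tau)|e^{-(n-m)_+^2\sigma}\le C\exp\int_0^\tau b_n\,d\tau' .
\label{gron}
\end{equation}
Indeed, the left side is $\sum|\phi_m|e^{w_m}$ with $w_m=m^2\sigma-ms-(n-m)_+^2\sigma$. These exponents satisfy $\dot w_m+m\dot s-m^2\dot\sigma\le0$ and $w_{m+k}-w_m\ge kd_n$. So Gronwall's lemma gives (\ref{gron}) once the sum is known to be bounded on $[0,\tau]$. To see that it is, use $w_{\min(m,m_1)}$ with $m_1>n+\gamma r_0(\tau)$. The same argument, with $e^{-kd_n}$ replaced by $1$, gives a bound independent of $m_1$.

For large $n$ we have $d_n\ge cn\tau$ on $[0,1]$, and therefore $\int_0^1b_n\le C/n$. On $[1,\tau]$ we have $d_n\ge d\equiv2n\sigma(1)-s(\tau)$. If $d\ge1$, the Cauchy--Schwarz inequality and the formula for $\dot r_0$ give
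\begin{equation}
\int_1^\tau b_n\,d\tau'\le Ce^{-d}\int_1^\tau\frac{\|r_\theta\|}{r_0}\,d\tau'\le Ce^{-d}r_0(\tau).
\label{bn}
\end{equation}
Let $\tau\ge2$. Since $s\le C\ln r_0$, taking $n$ to be a large multiple of $\ln r_0(\tau)$ makes (\ref{gron}) bounded. Its $m=0$ term and the convexity of the exponential give $r_0-\tau=2h_0\le2\ln\phi_0\le C\ln^2r_0$. It follows that $r_0=\tau+O(\ln^2\tau)$, $s=\frac\gamma2\ln\tau+O(1)$ and $S-\sigma=O(1/\tau)$.

Now set $g_m=c_m(1)$, a bounded sequence for $m\ge0$, and take $n=\lceil C_1\ln\tau\rceil$ with $C_1$ large. Equations (\ref{cdot})--(\ref{bn}) give
\begin{equation}
\begin{aligned}
|c_m(\tau)|&\le Ce^{(n-m)_+^2\sigma}&&(m\in\mathbb Z),\\
|c_m(\tau)-g_m|&\le C/\tau&&(m\ge n).
\end{aligned}
\label{frozen}
\end{equation}
The high coefficients are thus fixed during the first unit of time.

These bounds produce the poles. By (\ref{frozen}), $\phi$ is entire and $\ln|\phi(x+iy)|\le C(|y|+\ln\tau)^2$. Let $z_j$ be its zeros in the upper half plane, modulo $2\pi$ and with multiplicity. Jensen's formula is
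\begin{equation}
\frac1{2\pi}\int_0^{2\pi}\ln|\phi(x\pm iy)|\,dx=h_0+\sum_j(y-y_j)_+ .
\label{jensen}
\end{equation}
Using it at height $2y+\ln\tau$, with $h_0>0$, we find
\begin{equation}
\#\{j:y_j\le y\}\le C(y+\ln\tau).
\label{few}
\end{equation}
Hence $\prod_j(1-e^{i(z_j-z)})(1-e^{i(z-\bar z_j)})$ converges and has order at most two. The quotient of $\phi$ by this product is the exponential of a polynomial, by Hadamard's theorem. It is positive and periodic on the real axis, so it is the constant $e^{h_0}$. This proves (\ref{poles}), and shows that
\begin{equation}
r_{-k}=2h_{-k}=-\frac2k\sum_je^{ikz_j},\qquad k\ge1 .
\label{moments}
\end{equation}

We next derive (\ref{fall}). In the upper half plane $\phi Ih=i\phi_z+2\phi\sum_{k>0}kh_ke^{ikz}$, and the last sum is holomorphic. A simple zero moves with velocity $-\phi_\tau/\phi_z$, which yields the usual pole equations,
\begin{equation}
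\frac{dz_j}{ds}=-\nu\sum_{k\ne j}\cot\frac{z_j-z_k}2-i\,{\rm sign}\,y_j,\quad \nu=\frac2{\gamma r_0}.
\label{ode}
\end{equation}
The sum includes the conjugate zeros and is taken in conjugate pairs. Near a zero of order $m\ge2$, the parabolic rescaling of $\phi$ tends to a multiple of the heat polynomial $e^{t\partial_z^2}z^m$, whose zeros are simple for $t\ne0$ (compare \cite{PS}). Collisions are therefore isolated events. We continue the poles through them with any continuous labeling.

The singularity in (\ref{ode}) is removed by a symmetrization familiar from point vortices \cite{Sch}. Start at a large time $\tau$, let $t\in[0,1]$ be the increment of $s$, and let $\ln\tau\le H\le\tau^{1/8}$. Take a smooth $\psi(x,y,t)\ge0$ supported in $|y|\le H+3$, with $\psi_t={\rm sign}(y)\psi_y$. In the derivative of $\sum_j\psi(z_j,t)$, summed over both half planes, the last term of (\ref{ode}) cancels.

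Each pair of zeros with $|y|\le H+4$ then contributes the difference of $\nabla\psi$ at the two points times one cotangent. This is at most $C\nu\|\psi\|_{C^2}$, and by (\ref{few}) there are $O(H^2)$ pairs. The higher zeros change each velocity by at most $C\nu\sum_ke^{H-y_k}\le C\nu H$. Thus
\begin{equation}
\Big|\frac d{dt}\sum_j\psi(z_j,t)\Big|\le CH^2\tau^{-1}\|\psi\|_{C^2}.
\label{weak}
\end{equation}
Let $\delta$ be a large multiple of $H\tau^{-1/2}$. If $\|\psi\|_{C^2}\le C\delta^{-2}$ and the sum vanishes at $t=0$, it stays below $1$.

Call a level $L\le H+2$ free if initially no pole has height within $\delta$ of $L$. Choose for $\psi$ a bump of height one and half-width $\delta$ around $y=L-t$. This shows that no pole touches that moving line while $L-t\ge2\delta$. By (\ref{few}), every interval of levels of length $\ell=CH\delta\ll1$ contains a free one. A pole starting at height $y\le H$ is trapped between such lines, or between one of them and the real axis. Its height is therefore $(y-t)_++O(\ell)$. The same lines prevent entry from above: followed backward, a pole below $H$ gains at most $t+O(\ell)$ in height.

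For the angles take $\psi=\psi_1(x)\psi_2(|y|+t)$. Here $\psi_2=1$ up to $H+2$ and $\psi_2=0$ beyond $H+3$. The factor $\psi_1$ vanishes at the initial angles of the poles below $H+3$, and equals $1$ at distance $\delta$ or more from all of them. A pole starting below $H$ cannot leave the $\delta$-neighborhood of these $O(H)$ angles, so it moves by $O(\ell)$.

Finally, apply this to successive unit intervals of $s$, which start at geometrically growing times $\tau_i$, with $H=y_j(\tau)+\ln\tau_i$. The errors $CH^2\tau_i^{-1/2}$ add up to (\ref{fall}). This proves (i).

To prove (ii), suppose that $\liminf N=N_*<\infty$. Constants may here depend on the solution. By (\ref{fall}), at most $N_*$ poles lie below $\tau^{1/10}$ at any large time. Then (\ref{few}) and (\ref{moments}) give $k|h_k|\le C$ for $\tau\ge2$. The product formula gives $|\phi(x\pm iy)|\le Ce^{h_0+N_*y}$ at $y=\tau^{1/10}/2$, so $|\phi_m|\le Ce^{h_0-y}$ for $m>N_*$. Use this bound for $m\le\tau^{1/30}$ and (\ref{frozen}) for larger $m$. For $n>N_*$ we obtain
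\[
Q_n\equiv\sum_{m\ge n}|\phi_m|e^{m^2[\sigma-\sigma(1)]}\to0 .
\]
On the other hand, (\ref{tri}) gives $dQ_n/ds\ge(n-C)Q_n$ for $\tau\ge2$. Hence $Q_n(2)=0$ for large $n$. On $[0,2]$, Eq.~(\ref{cdot}) for $m\ge n$ is a linear equation with a bounded generator on bounded sequences, so $c_m(0)=0$ for $m\ge n$. Thus $\phi(\cdot,0)$ is a positive trigonometric polynomial, and the initial front is a finite sum (\ref{poles}).

We now ask where the poles are before they fall. Define
\begin{equation}
G_\tau(\zeta)=\sum_{m\in\mathbb Z}c_me^{-\sigma m^2+m\zeta},\quad
G(\zeta)=\sum_{m\ge0}g_me^{-Sm^2+m\zeta}.
\end{equation}
Since $G_\tau(s+y+ix)=\phi(x-iy)$, each pole corresponds to the zero $s+y_j+ix_j$ of $G_\tau$. For large $\tau$ and $C_2\ln\tau\le Y\le\tau^{1/2}$, with $C_2$ large,
\begin{equation}
|G|\le Ce^{Y^2/4S},\qquad |G_\tau-G|\le C\frac{Y^2}\tau e^{Y^2/4S}.
\label{compare}
\end{equation}
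To check this, note that $|e^{-Sm^2+m\zeta}|=e^{Y^2/4S}e^{-S(m-Y/2S)^2}$. For $m\ge n$ use (\ref{frozen}) and $e^{(S-\sigma)m^2}-1\le Cm^2\tau^{-1}e^{Cm^2/\tau}$. The terms with $m<n$ add up to at most $Ce^{nY}\le Ce^{Y^2/8S}$. So the single function $G$ governs all the distant poles.

The coefficients $g_m$ depend nonlinearly on the initial front, and we need two facts about this dependence. The first is
\begin{equation}
\sup_{\tau\le1}|c_m|\le Cm^{-q},\qquad g_m=\phi_m(0)+O(m^{-q-1}).
\label{glin}
\end{equation}
Sequences of size $O(|m|^{-q})$ form a Banach algebra under convolution, so $\phi_m(0)=O(m^{-q})$. Both bounds then follow from (\ref{cdot}) and $\int_0^1b_m\le C/m$.

The second is a monotonicity property. \emph{There are $m_0$ and $\eta_0>0$ with the following property. Let two fronts in ${\cal C}_A$ differ by $\Delta h(0)=v+\bar v$, where $v=\sum_{m\ge m_0}v_me^{im\theta}$ and $\sum|v_m|\le\eta_0$. Then}
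\begin{equation}
{\rm Re}\sum_{m\ge m_0}\bar v_m\,\Delta g_m\ge c\|v\|^2 .
\label{mono}
\end{equation}
For $\tau\le1$ both slopes are bounded and $|\Delta\dot\sigma|+|\Delta\dot s|\le C\|\Delta h\|$. The energy estimate for the difference of the two equations then gives $\|\Delta h\|\le C\|v\|$, and so $|\Delta\sigma|+|\Delta s|\le C\tau\|v\|$. The quantity $kd_m+k^2\sigma$ is at least $c(mk+k^2)\tau$, and it changes by at most $C\|v\|(mk+k^2)\tau$. Therefore
\[
|\Delta T_{mk}|\le Ck\big(|\Delta h_k|+\|v\|\,|h_k|\big)e^{-ck^2\tau}.
\]
The sum of the right side over $k$ is at most $C\|v\|\tau^{-3/4}$, which is integrable. Subtract the two copies of (\ref{cdot}) and use (\ref{glin}). In the $\ell^2$ norm over $m\ge m_0$ this gives $\|\Delta g-\Delta\phi(0)\|\le C\|v\|/m_0$.

Moreover, $\Delta\phi(0)=\phi(0)(v+\bar v)+O(\eta_0\|v\|)$. Paired with $v$, the term $\phi(0)v$ gives at least $\|v\|^2\min\phi(0)$. The term $\phi(0)\bar v$ gives at most $\|v\|^2\sum_{m\ge2m_0}|\phi_m(0)|$ in modulus. Taking $m_0$ large and $\eta_0$ small proves (\ref{mono}).

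From here on the front is given by (\ref{data}). Choose $q$ with $\max(2,p-1)<q<p$. Almost surely $|\xi_k|=O(\sqrt{\ln k})$, so the front lies in ${\cal C}_A$ for some integer $A$, and we may fix $A$. Monotonicity makes linear relations among the $g_m$ improbable. \emph{Let $V$ be a complex subspace of codimension $D\le4$ in the space of vectors $(a_m)_{m_0\le m\le n}$. Then, for large $n$ and all $\eta>0$,}
\begin{equation}
{\rm Prob}\{r(\cdot,0)\in{\cal C}_A,\ {\rm dist}(g,V)\le\eta\}\le C(n^{p+2}\eta)^{2D}.
\label{small}
\end{equation}
Call this event $E$, and translate it by $h\to h+v+\bar v$ with $v\in V^\perp$ and $\|v\|\le n^{-p-2}$. On ${\cal C}_A$ we have $|\xi_m|\le Cm$, so the Gaussian density changes by a bounded factor. Each translate thus has probability at least $c\,{\rm Prob}(E)$. If the translates by $v$ and $v'$ meet, two fronts in $E$ differ by $v-v'$, and (\ref{mono}) forces $\|v-v'\|\le C\eta$. There are therefore at least $c(n^{p+2}\eta)^{-2D}$ disjoint translates, which proves (\ref{small}).

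We can now count the poles. Given a large $\tau$, write $s=s(\tau)$ and define an earlier time $\tau_1$ by $\ln\tau_1=\ln^2s$. Let $\omega$ denote any quantity that decays faster than every power of $s$. Put $Y_j=s(\tau_1)+y_j(\tau_1)$ and $X_j=x_j(\tau_1)$, so that $\zeta_j=Y_j+iX_j$ are zeros of $G_{\tau_1}$. If $Y_j\le s^3$, then (\ref{fall}) gives, for all $\tau'\ge\tau_1$,
\begin{equation}
x_j(\tau')=X_j+\omega,\qquad y_j(\tau')=[Y_j-s(\tau')]_++\omega .
\label{ballistic}
\end{equation}
Since no pole enters from above, this accounts for every pole below height $s^2$ at time $\tau$. In this range the factor $Y^2/\tau_1$ in (\ref{compare}) is $\omega$.

Let $J_\tau(Y)$ be the mean of $\ln|G_\tau|$ over $X$. We claim that almost surely
\begin{equation}
J_{\tau_1}(Y)=\frac{Y^2}{4S}+O(\ln Y),\quad \tfrac12\ln^3s\le Y\le2s^2 .
\label{J}
\end{equation}
By (\ref{small}) with $D=1$ and the Borel--Cantelli lemma, $|g_m|\ge m^{-p-3}$ for all large $m$. Cauchy's inequality, with $m$ nearest to $Y/2S$, then gives a point of real part $Y$ where $|G_{\tau_1}|\ge cY^{-p-3}e^{Y^2/4S}$. In the strip $|{\rm Re}\,\zeta-Y|\le10$ consider
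\[
U=C+\frac{Y^2}{4S}+\frac Y{2S}({\rm Re}\,\zeta-Y)-\ln|G_{\tau_1}| .
\]
This function is superharmonic, nonnegative by (\ref{compare}), and $O(\ln Y)$ at that point. The mean value inequality on a disk of radius $10$ bounds its integral over one period of $|{\rm Re}\,\zeta-Y|\le1$ by $C\ln Y$. Its mean over $X$ is concave and nonnegative, so it too is $O(\ln Y)$ at ${\rm Re}\,\zeta=Y$. This proves (\ref{J}). The same proof applies to $J_\tau(Y)$ when $Y$ is a large constant multiple of $s$.

By (\ref{jensen}), $J_{\tau_1}(Y)=h_0(\tau_1)+\sum_j(Y-Y_j)_+$. This is convex, and its slope counts the zeros. Difference quotients with step $\sqrt{\ln Y}$ give
\begin{equation}
\#\{j:Y_j\le Y\}=\frac Y{2S}+O(\sqrt{\ln Y})
\label{zeros}
\end{equation}
for $\ln^3s\le Y\le s^2$. In particular $N=s/2S+O(\sqrt{\ln s})$. Next take $Y$ to be a large multiple of $s$, and insert (\ref{ballistic}) in (\ref{jensen}) at time $\tau$:
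\[
h_0(\tau)=J_\tau(Y)-J_{\tau_1}(Y)+J_{\tau_1}(s)+\omega=\frac{s^2}{4S}+O(\ln s).
\]
This is the law for $r_0$ in (\ref{shape}).

Tip splitting requires that the poles land at different angles. A difficulty is that $S$ depends on the whole history of the front. We avoid it by treating all values of $S$ at once, at the cost of allowing one coincidence. Let $n=\lceil s\rceil$ and $\lambda=2\pi n^{-B}$, with an integer $B\ge16p+80$. \emph{Almost surely, for large $\tau$, no four zeros with $\ln^3s\le Y_j\le2s$ lie within $\lambda$ of the union of two lines $X={\rm const}$.}

Consider the square grid of mesh $\lambda$ on the cylinder $0\le Y\le3n$. Choose four distinct grid points $\zeta_i'$ on at most two lines $X={\rm const}$, and a multiple $S'$ of $\lambda$ in $[0,1/r_0(0)]$. The conditions
\begin{equation}
\sum_{m=m_0}^{n^2}a_me^{-S'm^2+m\zeta_i'}=0,\qquad i=1,\dots,4,
\label{V}
\end{equation}
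define a subspace of codimension four. There are at most $Cn^4\lambda^{-7}$ choices. By (\ref{small}), the probability that $g$ is within $n^5\lambda$ of one of these subspaces is at most
\[
Cn^4\lambda^{-7}(n^{2p+9}\lambda)^8\le Cn^{-4}.
\]
Almost surely this happens for only finitely many $n$.

Suppose now that four zeros $\zeta_1,\dots,\zeta_4$ violate the claim. Choose grid points as above with $|\zeta_i'-\zeta_i|\le C\lambda$, and write $[\zeta]=\min\{1,{\rm dist}(\zeta,2\pi i\mathbb Z)\}$. By (\ref{compare}), the function $G_{\tau_1}(\zeta)e^{-Y_i'(\zeta-\zeta_i')/2S}$ is $O(e^{Y_i'^2/4S})$ for $|\zeta-\zeta_i'|\le2$. Divide out those of the four zeros that lie within distance $1$ of $\zeta_i'$. The maximum principle gives
\begin{align*}
e^{-Y_i'^2/4S}|G_{\tau_1}(\zeta_i')|&\le C\prod_l[\zeta_i'-\zeta_l]\\
&\le C\lambda\prod_{l\ne i}[\zeta_i'-\zeta_l'] .
\end{align*}
The last bound also holds for the part $m_0\le m\le n^2$ of $G$, since the normalized difference is $\omega\ll\lambda^4$.

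We cancel these four values by subtracting multiples of
\[
\Lambda_i(\zeta)=e^{m_i\zeta}\prod_{l\ne i}\big(1-e^{\pm(\zeta-\zeta_l')}\big).
\]
Here $m_i$ is the integer nearest to $Y_i'/2S$, and each sign makes its exponential at most $1$ in modulus at $\zeta_i'$. The function $\Lambda_i$ vanishes at the other three points, and $|\Lambda_i(\zeta_i')|\ge ce^{m_iY_i'}\prod_{l\ne i}[\zeta_i'-\zeta_l']$. Written as $\sum a_me^{-Sm^2+m\zeta}$, it involves only $|m-m_i|\le3$, with $|a_m|\le Ce^{m_iY_i'-Y_i'^2/4S}$. The subtraction therefore changes $g$ by $O(\lambda)$. Multiplying the coefficients by $e^{(S'-S)m^2}$, with $|S'-S|\le\lambda$, costs a further $O(n^4\lambda)$ and puts them in the subspace (\ref{V}). This is impossible for large $n$, and the claim follows.

Consequently, among the zeros with $\ln^3s\le Y_j\le2s$, at most one pair has angular distance below $\lambda$. Each of the $O(\ln^3s)$ earlier zeros is that close to at most two of them. So all but $O(\ln^3s)$ of the poles with $Y_j\le s-2$ are at angular distance at least $\lambda$ from every other pole with $Y_k\le2s$. By (\ref{ballistic}) these distances stay above $\lambda/2$ forever. Hence $M=N-O(\ln^3s)$, which gives (\ref{count}).

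The shape of such an isolated cusp follows from (\ref{ode}). During the last half unit of $s$ before time $\tau$, Eq.~(\ref{fall}) gives $y_j\le C\tau^{-1/2}\ln^2\tau$, while
\[
dy_j/ds=\nu\coth y_j-1+O(\nu s/\lambda)=\nu/y_j-1+o(1).
\]
On the final $s$-interval of length $\tau^{-1/4}$, $\nu$ is constant up to a factor $1+o(1)$. For any fixed $\alpha\in(0,1)$, the height moves toward the band $|y_j/\nu-1|\le\alpha$ at a speed bounded below. It therefore enters the band within that interval and cannot leave. Thus $r_0y_j\to2/\gamma$. The $j$th term of (\ref{poles}) now gives (\ref{profile}), and the other terms contribute $O(s/\lambda r_0)$. This completes the proof of (iii).

The angles are determined by the local statistics of $G$. Extend $(\xi_k)$ to a two-sided independent sequence, and let $\phi*\xi$ be its convolution with the coefficients $\phi_k(0)$. In the identity $m\phi_m=\sum_kkh_k\phi_{m-k}$ at $\tau=0$, the terms with $|k-m|>m/2$ contribute $O(m^{-q-1})$ to $\phi_m$. In the other terms we insert (\ref{data}), and use $\sum|l\phi_l|<\infty$ and $|\xi_k|=O(\sqrt{\ln|k|})$. With (\ref{glin}) and $q+1>p$ this gives
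\[
g_m=\tfrac12\epsilon\,m^{-p}\big[(\phi*\xi)_m+o(1)\big].
\]
For a sequence $a$ define
\[
{\cal G}[a](\zeta)=\sum_{l\in\mathbb Z}(\phi*a)_l\,e^{-Sl^2+l\zeta},
\]
and let $\xi^{(m)}_l=\xi_{m+l}$. Shift the summation index in $G$ and use (\ref{compare}). We find
\begin{equation}
\frac{2m^p}\epsilon e^{-Sm^2-m\zeta}G_{\tau_1}(2Sm+\zeta)-{\cal G}[\xi^{(m)}](\zeta)\to0,
\label{local}
\end{equation}
locally uniformly in $\zeta$ and uniformly for $\ln^3s\le2Sm\le s$.

Give sequences the norm $\sum|a_l|/(1+l^2)$, for which ${\cal G}$ is a continuous map into the entire functions. By the ergodic theorem, the empirical law of the shifts $\xi^{(m)}$ converges weakly, almost surely, to the law of an independent copy $\xi'$. This holds for all continuous test functions at once. It may therefore be used with the realized values of $\phi(0)$ and $S$, although these depend on $\xi$. With those values held fixed, the empirical law of the rescaled functions in (\ref{local}) converges to the law of the Gaussian analytic function ${\cal G}[\xi']$. (For the relation of such functions to the pure heat flow, see \cite{HHJK}.)

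By Parseval's identity, the variance of ${\cal G}[\xi'](\zeta)$ is the function $K$ of (\ref{K}). The Edelman--Kostlan formula \cite{EK,HKPV} states that a centered complex Gaussian analytic function of variance $K$ has on average $\nabla^2\ln K/4\pi$ zeros per unit area. Here this density is strictly positive by the Cauchy--Schwarz inequality, since $\Theta'/\Theta$ is not constant. Also $\Theta(\zeta+2S)=e^{\zeta+S}\Theta(\zeta)$, so $\partial_Y\ln K$ increases by $2$ over a period. The integral of the density over $0<Y<2S$ is thus exactly the function $\rho$ of (\ref{rho}), and $\int\rho\,dX=1$.

Let $f\ge0$ be continuous and periodic. Sum $f(X)$ over the zeros of a periodic entire function in $0<Y<2S$, assigning the value $0$ to the zero function. By Hurwitz's theorem this functional is lower semicontinuous. Weak convergence then yields
\[
\liminf\frac{2S}s\sum_{Y_j\le s}f(X_j)\ge\int_0^{2\pi}f\rho\,dX .
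\]
The same inequality for $\max f-f$, together with (\ref{zeros}), gives the opposite bound. With (\ref{ballistic}) this proves (iv).

The limit shape follows from (\ref{moments}). By (\ref{few}), (\ref{ballistic}) and (\ref{zeros}), the poles with $Y_j>s$ contribute only $O(\sqrt{\ln s})$ to that sum. Hence, for each $k\ge1$,
\[
\frac{r_{-k}}s\to-\frac1{kS}\int_0^{2\pi}e^{ikX}\rho\,dX=k\kappa_{-k}.
\]
Since $|r_k|\le Cs/|k|$, the convergence holds in mean square, as stated in (\ref{shape}).

It remains to show that $\kappa$ is not constant. Let $P>0$ be the convolution of $e^{r(\cdot,0)}$ with a Gaussian of variance $S$, and put $\vartheta_\pm(Y)=\sum_j(\pm1)^je^{-Sj^2/2+jY}$. Expanding (\ref{K}) gives
\[
2K=\vartheta_+(Y)P(X)+\vartheta_-(Y)P(X+\pi).
\]
The ratio $\mu=\vartheta_-/\vartheta_+$ changes sign under $Y\to Y+S$, so
\[
\kappa(X)={\rm const}+\frac1{2S}\int_0^S\ln\big[P(X)^2-\mu^2P(X+\pi)^2\big]dY .
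\]
Thus $\kappa(X)-\kappa(X+\pi)$ has the sign of $P(X)-P(X+\pi)$. If $\kappa$ were constant, $P$ would have period $\pi$, and then $\kappa=\ln P+{\rm const}$. This would make $P$, and hence the initial front, constant. That event has probability zero, and (v) is proved.

Lastly, we compare with the scaling theory of \cite{KOP}. Equation (\ref{fall}) shows, for every solution, that two cusps more than $C\tau^{1/2}\ln^2\tau$ apart never merge. Up to logarithms this is the bound predicted by (b) at $\beta=1$, and it needs no assumption on the number or alignment of the poles. The conservation law in (a) does not stop tip splitting, because the number of poles is typically infinite.

Without forcing, however, the poles arrive at the constant rate $\gamma/4S$ per unit of $\ln\tau$, which is too slow to build large cusps. Almost all cusps have $N_c=1$, and the hypothesis of (c) fails. The exponents are $\beta=1$ and $\chi=0$, so the relation $\chi=1/\beta$ follows neither from Eq.~(\ref{eom}) nor from perpetual tip splitting. In its place (iii) and (v) give the exact relations
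\begin{equation}
\frac{r_0-\tau}{M\ln\tau}\to\frac\gamma2,\qquad \frac WM\to2S\|I\kappa\| ,
\end{equation}
the first of which is independent of the initial front. We have not treated continuously forced fronts, for which $\chi=1/\beta$ was proposed. For the data (\ref{data}), a lasting power-law growth of the width or of the number of cusps must come from such forcing or from numerical error, whereas the steady appearance of new cusps need not.

\begin{thebibliography}{99}
\bibitem{Pel} P. Pelc\'e, \emph{Dynamics of Curved Fronts} (Academic, Boston, 1988).
\bibitem{Lan} L. D. Landau, Zh. Eksp. Teor. Fiz. {\bf 14}, 240 (1944).
\bibitem{FSF} L. Filyand, G. I. Sivashinsky and M. L. Frankel, Physica D {\bf 72}, 110 (1994).
\bibitem{Jou} G. Joulin, Phys. Rev. E {\bf 50}, 2030 (1994).
\bibitem{LC} Y. C. Lee and H. H. Chen, Phys. Scr. {\bf T2}, 41 (1982).
\bibitem{TFH} O. Thual, U. Frisch and M. H\'enon, J. Phys. (Paris) {\bf 46}, 1485 (1985).
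\bibitem{KOP} O. Kupervasser, Z. Olami and I. Procaccia, Phys. Rev. Lett. {\bf 76}, 146 (1996); arXiv:nlin/0302019.
\bibitem{Ola} Z. Olami, B. Galanti, O. Kupervasser and I. Procaccia, Phys. Rev. E {\bf 55}, 2649 (1997).
\bibitem{Gal} B. Galanti, O. Kupervasser, Z. Olami and I. Procaccia, Phys. Rev. Lett. {\bf 80}, 2477 (1998); arXiv:nlin/0302022.
\bibitem{Rah} M. Rahibe, N. Aubry, G. I. Sivashinsky and R. Lima, Phys. Rev. E {\bf 52}, 3675 (1995).
\bibitem{Fur} R. V. Fursenko, K. L. Pan and S. S. Minaev, Phys. Rev. E {\bf 78}, 056301 (2008).
\bibitem{KS} V. Karlin and G. Sivashinsky, \emph{The rate of expansion of spherical flames}, arXiv:physics/0505102.
\bibitem{Hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981), Chap.~3.
\bibitem{PS} P. Pol\'a\v cik and V. \v Sver\'ak, \emph{Zeros of complex caloric functions and singularities of complex viscous Burgers equation}, arXiv:math/0612506.
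\bibitem{Sch} S. Schochet, Commun. Pure Appl. Math. {\bf 49}, 911 (1996).
\bibitem{HHJK} B. Hall, C.-W. Ho, J. Jalowy and Z. Kabluchko, \emph{The heat flow, GAF, and SL(2;R)}, arXiv:2304.06665.
\bibitem{EK} A. Edelman and E. Kostlan, Bull. Am. Math. Soc. {\bf 32}, 1 (1995).
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes} (AMS, Providence, 2009), Sec.~2.4.
\end{thebibliography}
\end{document}
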